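\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}{\mathbf n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Integrability and Contractions of 2nd Order\\ Quantum Superintegrable Systems in $n$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nondegenerate 2nd order superintegrable systems in any dimension $n\ge3$ that are abundant, i.e., have $n(n+1)/2$ linearly independent 2nd order symmetries. We prove that every such system is Liouville integrable, classically and quantum mechanically, for all values of its couplings. For generic couplings we exhibit $n$ independent commuting symmetries of 2nd order. We then show that, at regular couplings, an explicit quantum canonical transformation carries the Schr\"odinger equation to a contraction of the generic system on the $n$-sphere. Consequently the symmetry algebra depends only on a partition of $n+2$ and one number for each part. Its polynomial eigenspaces are limits of the modules that carry the multivariable Racah polynomials. Up to canonical transformations, this extends the two-dimensional contraction theorem of Kalnins, Miller and Post to all dimensions.
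\end{abstract}

\noindent\emph{Key words:} superintegrability; Liouville integrability; B\^ocher contractions; Racah algebra; Frobenius algebras

\section{Introduction}

A Hamiltonian $H=\Delta+V$ on an $n$-dimensional manifold is superintegrable if it has $2n-1$ independent symmetries, and integrable if it has $n$ independent symmetries that commute. The basic example of a system with both properties is the generic system on the $n$-sphere, with potential $\sum a_j/s_j^2$. Its 2nd order symmetries generate the higher rank Racah algebra, and its separable eigenbases are related by multivariable Racah and Wilson polynomials \cite{DGVV,Iliev,KMP11}.

For $n=2$, Kalnins, Miller and Post \cite{KMP} showed that this one example accounts for everything. Up to St\"ackel transform, all 2nd order systems, their symmetry algebras and the Askey scheme arise from it by contraction. The contractions were later identified with limits going back to B\^ocher \cite{KMS}, and the nondegenerate systems with $n=3$ were obtained as limits in \cite{CKP}. These results rest on finite lists of systems.

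For general $n$, Kress, Sch\"obel and Vollmer \cite{KSV1,KSV2} replaced the lists by an algebraic variety. Their theory covers the \emph{abundant} systems, which include every known nondegenerate example and, for $n=3$, all conformally flat ones \cite{KKM}. Vollmer \cite{Vol1,Vol2} related these systems to Frobenius algebras. Two questions are left open by this description.

The first is whether the systems are integrable. The review \cite{MPW} points out that superintegrability is not known to imply integrability. In low dimensions one reads off commuting symmetries from separable coordinates, but for general $n$ no such coordinates are provided. The second question is what remains of the contraction picture. There are Frobenius algebras of dimension $14$ that are not limits of semisimple ones \cite{IE}, so one cannot simply take limits of the generic system.

We answer both questions for all abundant systems.
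\begin{itemize}
\item Every abundant system is integrable, for every potential in its family. For generic potentials 2nd order symmetries suffice (Theorem~\ref{thm:int}).
\item At regular couplings, the Schr\"odinger equation is equivalent to a B\^ocher contraction of the generic system under an isomorphism of rings of differential operators. The symmetry algebra depends only on a partition $(N_1,\dots,N_r)$ of $n+2$ and numbers $\theta_1,\dots,\theta_r$ (Theorem~\ref{thm:can}).
\item Under this isomorphism the polynomial eigenspaces become limits of eigenspaces of the generic system (Theorem~\ref{thm:mod}).
\end{itemize}
Thus, although the systems themselves depend on many moduli when $n$ is large, their symmetry algebras at regular couplings fall into finitely many families.

Several ideas are borrowed. Nested Casimir operators are the coalgebra method of \cite{BR}. The use of a commutative ideal to produce commuting functions is modelled on Sadetov's proof of the Mishchenko--Fomenko conjecture for Lie algebras \cite{Sad}. For the algebras $\C[t]/(t^N)$, the classical counterpart of Theorem~\ref{thm:can} is close to Boalch's decoupling of coadjoint orbits at an irregular pole \cite{Boalch}.

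In Section~\ref{sec2} we put abundant systems in a normal form and write down their symmetries. Section~\ref{sec3} treats integrability, Section~\ref{sec4} the canonical transformation and Section~\ref{sec5} the finite dimensional models. Section~\ref{sec6} lists the resulting scheme. Throughout we work locally and over $\C$.

\section{Superintegrable systems in $n$ dimensions}\label{sec2}

Let $g=\ip{\cdot}{\cdot}$ be an analytic metric on a manifold $M$ of dimension $n\ge3$. Consider canonical equations
\begin{equation}\label{canon}
\nabla^2V(u,v)=T(u,v;\nabla V)+\tfrac1n\,\Delta V\,\ip uv .
\end{equation}
A solution is determined by the values of $V$, $\nabla V$ and $\Delta V$ at a point. The solution space $\mathcal V$ is a \emph{nondegenerate potential} if these values can be prescribed freely, so that $\dim\mathcal V=n+2$.

A Killing tensor $K$, viewed as a symmetric operator, yields a 2nd order constant of the motion for every $V\in\mathcal V$ exactly when $d(K\,dV)=0$ for all $V\in\mathcal V$. The system is \emph{abundant} if these tensors form a space of dimension $n(n+1)/2$. Its classical and quantum Hamiltonians are
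\[
\mathcal H=\ip pp+V,\qquad H=\Delta-\frac{n-2}{4(n-1)}\,\mathrm{Scal}+V,\qquad V\in\mathcal V .
\]
On a space of constant curvature the curvature term is a constant.

\subsection{A normal form}

A \emph{Frobenius algebra} is a commutative unital algebra $A$ of finite dimension $N$, with a linear form $\tau$ such that $\tau(ab)$ is nondegenerate. Let $A^\times$ be its set of invertible elements. For $c\in A$ put
\[
V_c(x)=\tau(cx^{-2}),\qquad x\in A^\times .
\]
For $A=\C^N$ this is the potential $\sum c_j/x_j^2$ of the generic system.

\begin{proposition}\label{prop:nf}
For each abundant system there are a Frobenius algebra $A$ of dimension $N=n+2$ and an element $e\in A$ such that, locally,
\[
M=\{x\in A^\times:\ \tau(x^2)=0,\ V_e(x)=1\},\qquad g=\tau(dx^2),\qquad \mathcal V=\{V_c:\ c\in A\}.
\]
\end{proposition}

This is an integrated form of the structure equations in \cite{KSV1,KSV2,Vol1}, and we do not count it among the new results. We include a proof to keep the paper self-contained. We write $(p\otimes q)a=\ip qa\,p$, $p\wedge q=p\otimes q-q\otimes p$ and $p\odot q=p\otimes q+q\otimes p$. Braces denote the anticommutator.

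The following remark is used three times.

\smallskip
$(*)$ \emph{If a $2$-form $\omega(a)$ depends linearly on a covector $a$ and $a\wedge\omega(a)=0$ for all $a$, then $\omega(a)=a\wedge\varphi$ for a fixed $\varphi$.}
\smallskip

Indeed, in a basis $\omega(e_i)=e_i\wedge\varphi_i$. Polarization gives $e_i\wedge e_j\wedge(\varphi_i-\varphi_j)=0$. So the $k$th components of the $\varphi_i$ with $i\ne k$ agree, and they define $\varphi$.

\begin{proof}[Proof of Proposition \ref{prop:nf}]
\textbf{1) The cubic form.} The condition $d(K\,dV)=0$ reads
\[
\ip{(\nabla_uK)v-(\nabla_vK)u}{w}=T(Ku,v;w)-T(Kv,u;w).
\]
With the Killing equation this determines $\nabla K$ from $K$. By abundance, $K$ therefore takes every symmetric value at a given point.

The cyclic sum of the left side vanishes. Take $K=a\otimes a$ and apply $(*)$ to $\omega(a)(v,w)=T(a,v;w)-T(a,w;v)$. We find that $T-g\otimes\varphi$ is totally symmetric. Call it $-3C$, and define $C_uv=u\circ v$ by $\ip{u\circ v}{w}=C(u,v,w)$. Then
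\begin{equation}\label{first}
\nabla^2V\equiv-3C(\nabla V,\cdot,\cdot)\pmod g,\qquad \nabla_wK=\{C_w,K\}-2C_{Kw}.
\end{equation}

\textbf{2) Integrability conditions.} Let $R$ be the curvature tensor, and set
\[
\Omega=R(z,w)+[C_z,C_w],\qquad Q_{z,w}=(\nabla_zC)_w-\{C_z,C_w\}+3C_{z\circ w}.
\]
The Ricci identity applied to the equation for $K$ gives
\[
[\Omega,K]-\{Q_{z,w}-Q_{w,z},K\}=2Q_{w,Kz}-2Q_{z,Kw}.
\]
Put $G=\Omega-Q_{z,w}+Q_{w,z}$. For $K=a\otimes a$ the identity becomes
\[
Ga\odot a=2\ip az Q_{w,a}-2\ip aw Q_{z,a}.
\]
Thus $Ga=0$ when $a\perp z,w$. By $(*)$, $Ga=\ip az\Lambda w-\ip aw\Lambda z$ for some operator $\Lambda$. Substituting back, we see that $2Q_{w,a}-\Lambda w\odot a$ vanishes when $\ip aw=0$. Hence, for some symmetric $S$,
\[
2Q_{w,a}=\Lambda w\odot a+\ip aw S,\qquad \Omega=-\tfrac12(\Lambda z\wedge w+z\wedge\Lambda w).
\]
Since $\Omega$ satisfies the first Bianchi identity, $\Lambda$ is symmetric.

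With $\sum$ denoting the cyclic sum over $w,u,v$, the definition of $Q$ now gives
\begin{equation}\label{dC}
(\nabla_zC)(w,u,v)=\sum\Big(\ip{z\circ w}{u\circ v}+\tfrac12\Lambda(z,w)\ip uv\Big)-4\Phi(z,w,u,v),
\end{equation}
where
\[
\Phi=\ip{z\circ w}{u\circ v}+\tfrac18\Lambda(z,w)\ip uv-\tfrac18\ip zw S(u,v).
\]
By \eqref{dC}, $\Phi$ is symmetric in $w,u,v$. It is also symmetric in $z,w$, so it is totally symmetric. Exchanging the two pairs shows that $\Lambda+S$ is a multiple of $g$. Hence
\[
\Phi=\ip{z\circ w}{u\circ v}+\beta(z,w)\ip uv+\ip zw\beta(u,v),\qquad \beta\equiv\Lambda/8\pmod g .
\]
The symmetry of $\Phi$ says that $[C_z,C_w]=-(\beta z\wedge w+z\wedge\beta w)$. Therefore
\begin{equation}\label{schouten}
R(z,w)=Pz\wedge w+z\wedge Pw,\qquad P=\beta-\tfrac12\Lambda\equiv-3\beta\pmod g .
\end{equation}

\textbf{3) The algebra.} Let $\mathcal A=\C\one\oplus TM\oplus\C\nn$, where $\one$ and $\nn$ are null and orthogonal to $TM$, and $\ip\one\nn=1$. For $u\in TM$ and a 1-form $\gamma$, define self-adjoint operators $M_u$ by
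\[
M_u\one=u,\qquad M_uv=u\circ v+\ip uv\nn+\beta(u,v)\one,\qquad M_u\nn=\beta u+\gamma(u)\one .
\]
The commutator $[M_u,M_v]$ is skew and kills $\one$. Its $TM\times TM$ block vanishes because $\Phi$ is symmetric. So it equals $\one\wedge Y(u,v)$ with $Y(u,v)\in TM$.

The $TM\times TM$ block of $[M_w,\one\wedge Y]$ is $w\odot Y$, so the Jacobi identity gives $\sum w\odot Y(u,v)=0$. By $(*)$, $Y(u,v)=\varphi(u)v-\varphi(v)u$. Replacing $\gamma$ by $\gamma-\varphi$ makes the $M_u$ commute. The vector $\one$ is cyclic for them. Hence each fibre of $\mathcal A$ is a commutative algebra with unit $\one$, and $\mathbf C(a,b,d)=\ip{ab}{d}$ is totally symmetric.

\textbf{4) Parallel transport.} Give $\mathcal A$ the tractor connection \cite{BEG},
\[
\nabla_z\one=z,\qquad \nabla_zu=\nabla^g_zu-\ip zu\nn-P(z,u)\one,\qquad \nabla_z\nn=Pz .
\]
Fix $z$ and let $Z(a,b,d)=(\nabla_z\mathbf C)(a,b,d)+\ip{za}{bd}$. This symmetric form vanishes if one argument is $\one$. By \eqref{dC} and \eqref{schouten} it also vanishes if all arguments lie in $TM$. Differentiating the associative law shows that $Z(ab,d,f)+Z(a,b,df)$ is totally symmetric. We use this three times.
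\begin{itemize}
\item With four tangent arguments, $g\otimes Z(\nn,\cdot,\cdot)+Z(\nn,\cdot,\cdot)\otimes g$ is totally symmetric. Since $n\ge3$, this forces $Z(\nn,u,v)=0$.
\item With arguments $u,v,w,\nn$, the expression $\ip uv Z(\nn,\nn,w)$ is symmetric in $u,v,w$. So $Z(\nn,\nn,w)=0$.
\item With arguments $u,v,\nn,\nn$, we get $Z(\nn,\nn,\nn)=0$.
\end{itemize}
Thus $Z=0$. Equivalently $\nabla_zM_a=M_{\nabla_za-za}$, so the multiplication operators form a parallel subbundle of $\operatorname{End}\mathcal A$.

By \eqref{schouten}, each curvature operator of $\mathcal A$ has the form $\one\wedge Y$. Its commutator with $M_w$ is a multiplication operator. Applying it to $\one$ shows that it is the scalar $\ip Yw$. Its $TM\times TM$ block is $-w\odot Y$, of rank at most $2<n$. Hence $Y=0$ and the connection is flat.

\textbf{5) Conclusion.} Identify all fibres with the fibre $A$ over a base point, and put $\tau=\ip{\cdot}{\one}$ there. The section $\one$ becomes a map $x:M\to A^\times$ with $\tau(x^2)=0$ and $\tau(dx^2)=g$. The product in the fibre over $x$ is $ab/x$. Differentiating $V_c$ twice gives
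\[
\nabla^2V_c=-3C(\nabla V_c,\cdot,\cdot)+(6\beta+2P)V_c+8\tau(cx^{-3}\nn)\,g .
\]
By \eqref{first} and \eqref{schouten}, $V_c\in\mathcal V$. The 2-jet of $V_c$ determines the pairing of $cx^{-3}$ with $\one$, $TM$ and $\nn$, so it determines $c$. Hence the $V_c$ exhaust $\mathcal V$. In particular $1=V_e$ for some $e$.
\end{proof}

\subsection{Symmetry operators}

Let $e_i$ and $e^i$ be dual bases of $A$ for $\tau(ab)$. Put $\eta=\sum e_ie^i$, so that $\tau(a\eta)$ is the trace of multiplication by $a$. Let $\partial=\sum e^i\partial_i$ be the gradient. In expressions such as $\tau(ax\partial)$ the derivatives stand on the right. For $a\in A$ define
\begin{equation}\label{J}
J^+(a)=\tfrac12\tau(ax^2),\quad J^0(a)=\tau(ax\partial)+\tfrac12\tau(a\eta),\quad J^-(a)=-\tfrac12\tau(a\partial^2)-\tfrac12\tau(acx^{-2}).
\end{equation}
Direct computation gives the relations of $\mathfrak{sl}_2\otimes A$:
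\[
[J^+(a),J^-(b)]=J^0(ab),\qquad [J^0(a),J^\pm(b)]=\pm2J^\pm(ab),
\]
and generators with the same superscript commute. We write $J^\pm$, $J^0$ for the generators with $a=1$, and $\g$ for their span. The 2nd order operators
\begin{equation}\label{L}
L(a,b)=J^0(a)J^0(b)+2J^+(a)J^-(b)+2J^-(a)J^+(b)
\end{equation}
commute with $\g$.

On functions homogeneous of degree $1-n/2$, the operator $-2J^-$ restricts to the cone $J^+=0$. There it is the conformal Laplacian plus $V_c$ \cite{GJMS}. Thus $H\Psi=E\Psi$ is the Laplace equation $J^-\Psi=0$ on the cone, with $c$ replaced by $c-Ee$. Equivalently, $\Psi\,\delta(J^+)$ is annihilated by $\g$.

Let $\mathcal D(A^\times)$ be the ring of algebraic differential operators on $A^\times$. The \emph{symmetry algebra} of the Laplace equation is
\begin{equation}\label{S}
\mathcal S(A,c)=\{D\in\mathcal D(A^\times):\ \g D\subset\mathcal D(A^\times)\g\}\,/\,\mathcal D(A^\times)\g .
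\end{equation}
By Kashiwara's theorem \cite[Section 1.6]{HTT}, this is the algebra of all symmetry operators, of any order, whose coefficients are regular on the part of the cone lying in $A^\times$, taken modulo the equation.

To obtain operators that commute with $H$ itself, we use coupling constant metamorphosis \cite{KMP10}. The couplings enter $L(a,b)$ only through a multiplication operator $W_c(a,b)$, which is linear in $c$. Put
\[
\tilde L(a,b)=L(a,b)-W_e(a,b)H .
\]
On solutions of $H\Psi=E\Psi$ this acts as $L(a,b)$ with coupling $c-Ee$.

An operator that kills all local eigenfunctions of $H$, for all $E$, is zero. Indeed, by the Cauchy--Kovalevskaya theorem it is divisible on the right by arbitrarily many factors $H-E$. It follows that $[\tilde L(a,b),H]=0$. It also follows that two operators $\tilde L$ commute if the corresponding operators $L$ commute for all $c$.

The classical symmetries are obtained by replacing $\partial$ with $p\in A$ and dropping $\eta$. The same two conclusions hold for them, as one sees on each level $\mathcal H=E$.

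\section{Commuting symmetries}\label{sec3}

\begin{theorem}\label{thm:int}
Consider an abundant system in dimension $n\ge3$, classical or quantum.
\begin{enumerate}
\item[(a)] There are $n-1$ symmetries of the form $\tilde L(a,b)$ that commute for every $V\in\mathcal V$. For $V$ outside a proper algebraic subset of $\mathcal V$, they and the Hamiltonian are independent: functionally in the classical case, algebraically in the quantum case.
\item[(b)] For every $V\in\mathcal V$ there are $n$ commuting symmetries of finite order, including the Hamiltonian, whose principal symbols are functionally independent.
\end{enumerate}
\end{theorem}

\subsection{The commuting family}

Decompose $A=A_1\oplus\dots\oplus A_r$ into local algebras, which we call \emph{blocks}. Let $N_i=\dim A_i$, and let $1_i$ and $\m_i$ be the unit and the maximal ideal of $A_i$. The orthogonal complement of an ideal is its annihilator. In particular, the annihilator of $\m_i$ in $A_i$ is a line $\C s_i$. We normalize $\tau(s_i)=1$.

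Fix a block, and let $I$ be maximal among its ideals with $I\subset I^\perp$. We claim that $U=I^\perp/I$ has dimension at most one. Suppose not. If $\m_iU=0$, take any nonzero isotropic vector of $U$. Otherwise take a nonzero vector in the last nonzero space $\m_i^jU$. In both cases we get an isotropic vector killed by $\m_i$, so $I$ can be enlarged. This proves the claim, and $k=\dim I=\lfloor N_i/2\rfloor$.

Refine $I\subset I^\perp$ to a complete flag of ideals $I_j$ of $A_i$. Choose $a_j\in I_j\setminus I_{j-1}$, with $a_1=s_i$. Our family consists of the following operators.

\smallskip
\textbf{Type 1.} For each block with $N_i\ge4$: the operator $L(a_2,a_2)$; the operators $L(a_2,a_j)$ and $L(a_j,a_j)$ for $3\le j\le k$; and $L(a_{k+1},a_{k+1})$ if $N_i$ is odd. This gives $N_i-3$ operators.

\textbf{Type 2.} For each block with $N_i\ge3$: the operator $L(1_i,s_i)$.

\textbf{Type 3.} The Casimir operators $L(1_i,1_i)$ for $N_i\ge2$, and $L(f_j,f_j)$ for $2\le j\le r-2$, where $f_j=1_1+\dots+1_j$.
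\smallskip

These operators commute, by two rules. First, $J(a)$ and $J(b)$ commute when $ab=0$. Second, if $f$ is an idempotent, then $J(f)$ commutes with $L(a,b)$ when $a,b\in fA$. The first rule handles different blocks. Since $I\,I^\perp=0$, it also handles two operators of type 1. The two rules together handle type 2 against type 1, because $s_i\m_i=0$, and type 3 against everything.

\subsection{Independence}

In this subsection the system is classical and $c$ is invertible. Regard
\[
J=\Big(\tfrac12x^2,\ xp,\ -\tfrac12(p^2+cx^{-2})\Big)
\]
as an element of $A\otimes\C^3$, and put $J(a)=\tau(aJ)\in\C^3$. For a suitable nondegenerate dot product on $\C^3$ we have $L(a,b)=J(a)\cdot J(b)$, and
\begin{equation}\label{orbit}
J\cdot J=-c\quad\text{in }A .
\end{equation}

\begin{lemma}\label{lem:block}
Let $A$ be local of dimension $N\ge2$, and let $\mu\in\C^3$ be non-null. Then \eqref{orbit} has a solution with $J(1)=\mu$ at which the $N-2$ functions of types $1$ and $2$ take prescribed generic values. If $N\ge4$, the same holds with $\mu=0$ for the functions of type $1$.
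\end{lemma}

\begin{proof}
The vectors $J(a_1),\dots,J(a_j)$ determine $J$ modulo $I_j^\perp$. We solve \eqref{orbit} modulo these ideals in turn.

At the first step, $J(s)$ is any point of a sphere of nonzero radius. For $j\ge2$, let $y$ span $I_{j-1}^\perp/I_j^\perp$. Replacing $J$ by $J+yw$, with $w\in\C^3$, changes $J\cdot J$ by $2y\,J(s)\cdot w$ modulo $I_j^\perp$. So the component of $J(a_j)$ along $J(s)$ is fixed by the earlier choices, and its projection $w_j$ to the plane $J(s)^\perp$ is free.

Let $N\ge4$. Up to terms fixed by earlier choices, the functions of type 1 are $w_2\cdot w_2$, $w_2\cdot w_j$ and $w_j\cdot w_j$. They can be prescribed successively, as long as $w_2\cdot w_2\ne0$. Rotations preserve these functions. If $\mu\neq0$, we rotate so that $J(s)\cdot\mu$ has the value prescribed for $L(1,s)$.

It remains to adjust $J(1)$. Replace $J$ by
\[
J+s\,(J\times w)+a_2\,(J\times w'),\qquad w,w'\in\C^3 .
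\]
This preserves \eqref{orbit}, because $I^2=0$. It does not change $J(a)$ for $a\in I^\perp$. It adds $J(s)\times w+J(a_2)\times w'$ to $J(1)$. This vector is arbitrary, since $J(s)$ and $J(a_2)$ are linearly independent. So we can arrange $J(1)=\mu$.

Let $N=3$. Normalize $\tau(a_2)=0$ and $\tau(a_2^2)=1$. The condition at the last step is
\[
2J(1)\cdot J(s)+J(a_2)\cdot J(a_2)-\tau(1)\,J(s)\cdot J(s)=-\tau(c).
\]
Choose $J(s)$ so that $J(s)\cdot\mu$ has the prescribed value. Then choose $w_2$ so that $J(1)=\mu$ satisfies the condition.

For $N=2$ the term with $a_2$ is absent, and we choose $J(s)$ so that $J(1)=\mu$ satisfies the condition.
\end{proof}

The level $\mathcal H=0$ corresponds to $J(1)=0$. In other words, the vectors $\mu_i=J(1_i)$ form a closed polygon. If $N_i=1$, the only condition on $\mu_i$ is that $\mu_i\cdot\mu_i$ equal a fixed nonzero number. We now select $N-3$ members of the family whose values can be prescribed generically.
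\begin{itemize}
\item If $r=1$, take the $N-3$ functions of type 1.
\item If $r=2$, then $\mu_2=-\mu_1$. Take types 1 and 2, and add $L(1_1,1_1)$ if both $N_i\ge2$.
\item If $r\ge3$, take the whole family, which has $\sum(N_i-1)+r-3=N-3$ members. Type 3 consists of the squared lengths of the free sides and of the diagonals from one vertex. A polygon with generic prescribed lengths can be built one triangle at a time.
\end{itemize}
In each case Lemma~\ref{lem:block} supplies the blocks.

After a rotation we may assume that the first component of $J$ is invertible. Then $J$ comes from a point of
\[
\mathcal Z=\{(x,p)\in A^\times\times A:\ \tau(x^2)=\tau(xp)=\tau(p^2)+V_c(x)=0\}.
\]
This variety is irreducible, being a family of quadrics of rank at least $3$ over an open subset of the cone. The $N-3=n-1$ selected functions map it dominantly to $\C^{n-1}$. Hence they are functionally independent on the level $\mathcal H=0$. Together with $\mathcal H$ they give $n$ independent functions. This proves part (a) in the classical case, for every invertible $c$.

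\subsection{Operators and special couplings}

\begin{lemma}\label{lem:growth}
Let $X$ be an irreducible affine variety with a smooth point, over a field of characteristic zero. For each $d$, let $\mathcal R_d$ be a space of polynomial functions on $X$ of degree $O(d)$, with $\dim\mathcal R_d\ge\binom{d+n}{n}$. Then for large $d$ the space $\mathcal R_d$ contains $n$ algebraically independent functions.
\end{lemma}

\begin{proof}
Expand at the smooth point, and order monomials first by degree and then lexicographically. The lowest monomials of the elements of $\mathcal R_d$ have $\dim\mathcal R_d$ distinct exponents. By B\'ezout's theorem these exponents have size $O(d)$. A subspace of dimension $n-1$ contains only $O(d^{n-1})$ such lattice points. So for large $d$ there are $n$ linearly independent exponents, and the corresponding functions are algebraically independent.
\end{proof}

Treat the couplings as variables of order $2$. The leading terms of $H$ and of the selected operators $\tilde L$ are then the classical functions just considered. So these $n$ commuting operators are algebraically independent over the field $\C(c)$.

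Their monomials of degree at most $d$ span a space of dimension $\binom{d+n}{n}$. The ordinary principal symbols of its elements span a space of the same dimension. They are polynomials of degree $O(d)$ on an affine chart of $T^*M$. By Lemma~\ref{lem:growth}, some $n$ polynomials in our operators have independent principal symbols over $\C(c)$. These symbols stay independent for $c$ in a nonempty Zariski open set. This completes part (a).

For part (b), fix any coupling $c^0$ and put $c=c^0+t\cdot1$. Giving $t$ order $2$, we see as before that the $n$ symmetries are algebraically independent over $\C(t)$. Take the $\C(t)$-span of their monomials of degree at most $d$. Evaluate at $t=0$ those of its elements that are regular there. The resulting complex vector space again has dimension $\binom{d+n}{n}$, since it is a limit in a Grassmannian. Its elements commute with one another and with the Hamiltonian for $c^0$.

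Lemma~\ref{lem:growth} gives $n$ of them with algebraically independent principal symbols. We can exchange one of these for the Hamiltonian. The symbols are algebraic functions, so they are functionally independent. This argument applies equally to classical and quantum systems, and Theorem~\ref{thm:int} is proved. \qed

\section{Contractions and canonical transformations}\label{sec4}

Call $c$ \emph{regular} if its component is invertible in every block with $N_i\ge2$. If $c$ is regular, then so is $c-Ee$ for all but finitely many energies $E$. In a block with $N_i\ge2$ the component of $\eta$ is $N_is_i$, which has square zero. So for regular $c$ we can choose $\alpha\in A$ with
\begin{equation}\label{alpha}
c=\tfrac14\eta^2-\alpha^2,\qquad\text{and we put}\qquad\theta_i=\tau(1_i\alpha).
\end{equation}
For the generic system this is the familiar parametrization $c_j=\frac14-\theta_j^2$.

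Every choice of $(N_i,\theta_i)$ occurs for a B\^ocher contraction of the generic system. To see this, let $P_\epsilon(t)$ be monic polynomials with simple roots for $\epsilon\ne0$, tending to $P_0=\prod(t-t_i)^{N_i}$ with distinct $t_i$. Put
\begin{equation}\label{bocher}
A_\epsilon=\C[t]/(P_\epsilon),\qquad \tau=\text{the coefficient of }t^{N-1},\qquad c_\epsilon=\tfrac14\eta_\epsilon^2-\alpha^2 .
\end{equation}
Here $\alpha$ is a fixed polynomial of degree less than $N$. We choose it so that in $A_0$ it has the required $\theta_i$ and is invertible in the blocks with $N_i\ge2$. In such a block, $1_i$ plus a multiple of $s_i$ will do. For $\epsilon\ne0$ we have $A_\epsilon\cong\C^N$, so the system is the generic one. In the basis $1,t,\dots,t^{N-1}$, all the operators \eqref{J} and \eqref{L} converge as $\epsilon\to0$.

\begin{theorem}\label{thm:can}
Let $(A,c)$ and $(A',c')$ be Frobenius algebras with regular couplings and with the same numbers $N_i$ and $\theta_i$. Then there is an algebra isomorphism
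\[
\mathcal D(A^\times)\longrightarrow\mathcal D(A'^\times)
\]
that takes $J^+$, $J^0$, $J^-$ to the corresponding operators for $A'$. In particular $\mathcal S(A,c)\cong\mathcal S(A',c')$. Hence, at regular couplings, the symmetry algebra of any abundant system is isomorphic to that of a B\^ocher contraction \eqref{bocher} of the generic system.
\end{theorem}

\begin{proof}
The ring $\mathcal D(A^\times)$ is the tensor product of the rings of the blocks, and $J^\pm$, $J^0$ are sums over the blocks. So we may assume that $A$ is local. If $N=1$, rescaling $x$ gives
\[
J^+=\tfrac12x^2,\qquad -2J^-=\partial_x^2+\big(\tfrac14-\theta^2\big)x^{-2},
\]
and there is nothing more to prove.

Let $N\ge2$. Write $A=\C1\oplus B\oplus\C s$, where $B=\m\cap\ker\tau$. For $a\in A$ let $a_0=\tau(sa)$ be its class modulo $\m$. For $y,y'\in B$ write
\[
yy'=y*y'+\tau(yy')s,\qquad y*y'\in B .
\]
The product $*$ is that of $\m/\C s$, so it is associative and nilpotent. In three steps we bring $\g$ to a form that involves only $N$ and $\theta$.

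\textbf{1) Change of variables and gauge.} Put $\xi=x^2/2$. The element $x$ is recovered from $x_0$ and $\xi$ by a finite binomial series. So $x_0$, $\tau(\xi)$ and the functions $\tau(b\xi)$, $b\in B$, identify $A^\times$ with $\C^*\times\C^{N-1}$. Let $z$ denote the gradient with respect to $\xi$. Then
\[
J^-(a)=-\tau(a\xi z^2)-\tfrac12\tau(a\eta z)-\tfrac14\tau(ac\xi^{-1}).
\]
Conjugate by
\[
\Gamma=\exp\tau(\kappa\log\xi),\qquad \kappa=\tfrac14\eta+\tfrac12\alpha .
\]
This replaces $z$ by $z+\kappa\xi^{-1}$, so it is an automorphism of $\mathcal D(A^\times)$. The potential term of $J^-(a)$ becomes
\[
-\tau\Big(a\big(\kappa^2-\tfrac12\kappa\eta+\tfrac14c\big)\xi^{-1}\Big),
\]
which is zero by \eqref{alpha}. We obtain
\begin{equation}\label{xi}
\begin{gathered}
J^+(a)=\tau(a\xi),\qquad J^0(a)=2\tau(a\xi z)+\tau\big(a(\eta+\alpha)\big),\\
J^-(a)=-\tau(a\xi z^2)-\tau\big(a(\eta+\alpha)z\big).
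\end{gathered}
\end{equation}

\textbf{2) Partial Fourier transform.} Regard the commuting components of $z=z_0+y+\sigma s$, with $y\in B$, as variables. Then $\tau(a\xi)=-\partial_a$, where $\partial_X$ denotes the derivative in $z$ along a vector field $X$. Moving derivatives to the right gives
\[
J^+=-\partial_1,\qquad J^-=\partial_{z^2}+\tau\big((\eta-\alpha)z\big).
\]
Here
\[
z^2=z_0^2+2z_0y+y*y+\big(2z_0\sigma+\tau(y^2)\big)s .
\]
We keep $z_0$ and $y$ as variables. In place of $\sigma$ we return to $w=\tau(s\xi)=x_0^2/2$, so that $\partial/\partial\sigma=-w$ and $\sigma=\partial_w$. Put
\[
\mathcal G=y\cdot\partial_y-w\partial_w,\qquad \lambda=N-2-\theta .
\]
The result is
\begin{equation}\label{normal}
J^+=-\partial_{z_0},\qquad J^0=-2z_0\partial_{z_0}-2\mathcal G-\lambda,\qquad J^-=z_0^2\partial_{z_0}+2z_0\mathcal G+\lambda z_0+X,
\end{equation}
where
\[
X=-\alpha_0\partial_w+\partial_{y*y}-w\,\tau(y^2)-\tau(\alpha y).
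\]
The multiplication of $A$, and all couplings other than $\theta$, now appear only in the 1st order operator $X$. Regularity means that $\alpha_0\ne0$.

\textbf{3) Straightening $X$.} Introduce the variables
\[
t=w/\alpha_0,\qquad Y=y+t\,y*y+t^2\,y*y*y+\cdots .
\]
The series is finite, and the inverse substitution is obtained by changing the sign of $t$. The passage from $w$ to $t$ is a rescaling of $x_0$. So this is an automorphism of the variety $\C^*\times B$.

Give $y$ weight $1$ and $t$ weight $-1$. Then $Y$ has weight $1$, so $\mathcal G$ keeps its form. Also $(-\partial_t+\partial_{y*y})Y=0$. In the new variables, therefore,
\[
X=-\partial_t+q(t,Y),
\]
where $q$ is a polynomial of weight $1$ with $q(t,0)=0$.

Let $h=\int_0^tq\,dt$. This polynomial has weight $0$, so conjugation by $e^h$ is an automorphism that fixes $\mathcal G$. It turns $X$ into $-\partial_t$. With $X=-\partial_t$, the operators \eqref{normal} depend only on $N$ and $\theta$. This gives the isomorphism, and the statement about symmetry algebras follows from \eqref{S}.
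\end{proof}

The isomorphism is a composition of point transformations, gauge factors and partial Fourier transforms. In general it does not preserve the order of an operator. This is why it can remove moduli that no change of coordinates removes.

\section{Models of the symmetry algebras}\label{sec5}

In the gauge \eqref{xi}, all the operators $J(a)$ preserve the space $\C[\xi]$ of polynomials. Suppose that
\begin{equation}\label{energy}
\theta_1+\dots+\theta_r=-n-2m
\end{equation}
for an integer $m\ge0$. When $c$ is replaced by $c-Ee$, this is an algebraic equation for the energy.

Under \eqref{energy}, $J^0$ vanishes on homogeneous polynomials of degree $m-1$. So $J^-$ is well defined on homogeneous polynomials of degree $m$ modulo $\tau(\xi)$. Let $\mathcal P_m(A,\alpha)$ be its kernel there. For $f\in\mathcal P_m(A,\alpha)$, the function $\Gamma f$ solves the Laplace equation. The operators $L(a,b)$ act on $\mathcal P_m(A,\alpha)$. Comparing the dimensions of the source and target of $J^-$ gives
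\begin{equation}\label{dim}
\dim\mathcal P_m(A,\alpha)\ge\binom{m+n-1}{n-1}.
\end{equation}
For the generic system these are the usual polynomial eigenspaces, whose interbasis coefficients include the multivariable Racah polynomials \cite{DGVV,Iliev}.

\begin{theorem}\label{thm:mod}
Let $c$ be regular, let some $N_i\ge2$, and assume \eqref{energy}. Then equality holds in \eqref{dim}. The transformation of Theorem~\ref{thm:can} identifies $\mathcal P_m(A,\alpha)$ with the corresponding space for the contraction \eqref{bocher}. That space is the limit, as $\epsilon\to0$, of the spaces $\mathcal P_m$ of the generic system.
\end{theorem}

\begin{proof}
Consider a block with $N_i\ge2$. In the variables of step 2, polynomials in $\xi$ are polynomials in $w$ with values in distributions supported at $z_0=0$, $y=0$. The substitution of step 3 preserves this support. The factor $e^h$ acts on such distributions by a finite series, because $h(t,0)=0$. So steps 2 and 3 are implemented by a linear bijection of polynomial spaces. It intertwines $\g$, and hence identifies the spaces $\mathcal P_m$.

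To find the dimension, suppose that $N_1\ge2$ and put the first block in the form \eqref{normal} with $X=-\partial_t$. Each class modulo $J^+$ has a unique representative that is killed by $z_0$. On these representatives $J^-=-\partial_t+J'$, where $J'$ is the contribution of the other blocks. The kernel consists of the polynomials $e^{tJ'}f_0$, where $f_0$ is homogeneous of degree $m$ in the remaining $N-2=n$ variables. This gives equality in \eqref{dim}.

Finally, along \eqref{bocher} the maps $J^-$ depend continuously on $\epsilon$. At $\epsilon=0$ their kernel has the least possible dimension. Hence the kernels converge.
\end{proof}

In the terminology of \cite{KMP}, each of these representations is obtained by saving a representation of the generic system.

\section{The contraction scheme and final comments}\label{sec6}

By Theorem~\ref{thm:can}, the scheme in dimension $n$ needs one entry for each partition of $n+2$. The generic system is $(1,\dots,1)$, and merging parts corresponds to merging roots in \eqref{bocher}.

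A simple representative of each entry is obtained by taking $*=0$, $\tau(1_i)=0$ and $\alpha=1_i+\theta_is_i$ in each block with $N_i\ge2$. In coordinates $x=x_0+b+\sigma s_i$, such a block has quadratic form $2x_0\sigma+b^2$ and contributes the potential
\[
\frac{2x_0\sigma-3b^2}{x_0^4}-\frac{2\theta_i}{x_0^2}.
\]

\textbf{1) One large part.} For the partition $(N_1,1,\dots,1)$ with $N_1\ge2$, set $x_0=1$. The equation becomes
\[
\Big(\Delta-4b^2-\sum_{j\ge2}y_j^2+\sum_{j\ge2}\frac{\frac14-\theta_j^2}{y_j^2}\Big)\Psi=2\theta_1\Psi,\qquad b\in\C^{N_1-2},
\]
and \eqref{energy} reproduces its familiar spectrum. In particular, every system with a local algebra is canonically equivalent, at regular couplings, to the isotropic oscillator.

\textbf{2) Cubic forms.} A cubic form $\varphi$ on $U=\C^k$ defines a local Frobenius algebra $\C\oplus U\oplus U^*\oplus\C s$, with $\tau(u^3)=\varphi(u)$ and $\tau(uv)=u\cdot v$. The coupling $c=-1$ gives
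\[
H=2\,\partial_u\cdot\partial_v-8\,u\cdot v+4\varphi(u).
\]
For $k=6$ and general $\varphi$, the algebra is not a limit of semisimple algebras \cite{IE}. The symmetry algebra is nevertheless independent of $\varphi$.

\textbf{3) Two dimensions.} The proof of Theorem~\ref{thm:can} also applies when $N=4$. The partitions $(1,1,1,1)$, $(2,1,1)$, $(2,2)$ and $(3,1)$ correspond to the systems S9, E1, E8 and E2 of \cite{KMP}; compare \cite{KMS}. The systems E10 and E3$'$ both belong to $(4)$. Accordingly, the cubic term in the E10 relation for $R^2$ in \cite{KMP} can be absorbed into $L_2$ when $a_1\ne0$.

\smallskip
We close with the limits of these results. We have assumed abundance, and the question of \cite{MPW} for systems of arbitrary order is not addressed. At irregular couplings Theorem~\ref{thm:int} still applies, but Theorem~\ref{thm:can} does not. Finally, the canonical transformation is complex and depends on the energy. We have not determined when it is unitary for a given real form.

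\begin{thebibliography}{99}

\bibitem{BEG} Bailey T.N., Eastwood M.G., Gover A.R., Thomas's structure bundle for conformal, projective and related structures, \emph{Rocky Mountain J. Math.} \textbf{24} (1994), 1191--1217.

\bibitem{BR} Ballesteros \'A., Ragnisco O., A systematic construction of completely integrable Hamiltonians from coalgebras, \emph{J. Phys. A} \textbf{31} (1998), 3791--3813.

\bibitem{Boalch} Boalch P., Symplectic manifolds and isomonodromic deformations, \emph{Adv. Math.} \textbf{163} (2001), 137--205.

\bibitem{CKP} Capel J.J., Kress J.M., Post S., Invariant classification and limits of maximally superintegrable systems in 3D, \emph{SIGMA} \textbf{11} (2015), 038.

\bibitem{DGVV} De Bie H., Genest V.X., van de Vijver W., Vinet L., A higher rank Racah algebra and the $\mathbb Z_2^n$ Laplace--Dunkl operator, \emph{J. Phys. A} \textbf{51} (2018), 025203.

\bibitem{GJMS} Graham C.R., Jenne R., Mason L.J., Sparling G.A.J., Conformally invariant powers of the Laplacian, I: Existence, \emph{J. London Math. Soc.} \textbf{46} (1992), 557--565.

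\bibitem{HTT} Hotta R., Takeuchi K., Tanisaki T., \emph{D-modules, perverse sheaves, and representation theory}, Birkh\"auser, Boston, 2008.

\bibitem{IE} Iarrobino A., Emsalem J., Some zero-dimensional generic singularities; finite algebras having small tangent space, \emph{Compositio Math.} \textbf{36} (1978), 145--188.

\bibitem{Iliev} Iliev P., The generic quantum superintegrable system on the sphere and Racah operators, \emph{Lett. Math. Phys.} \textbf{107} (2017), 2029--2045.

\bibitem{KKM} Kalnins E.G., Kress J.M., Miller W.~Jr., Second order superintegrable systems in conformally flat spaces. III. Three-dimensional classical structure theory, \emph{J. Math. Phys.} \textbf{46} (2005), 103507.

\bibitem{KMP10} Kalnins E.G., Miller W.~Jr., Post S., Coupling constant metamorphosis and $N$th-order symmetries in classical and quantum mechanics, \emph{J. Phys. A} \textbf{43} (2010), 035202.

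\bibitem{KMP11} Kalnins E.G., Miller W.~Jr., Post S., Two-variable Wilson polynomials and the generic superintegrable system on the 3-sphere, \emph{SIGMA} \textbf{7} (2011), 051.

\bibitem{KMP} Kalnins E.G., Miller W.~Jr., Post S., Contractions of 2D 2nd order quantum superintegrable systems and the Askey scheme for hypergeometric orthogonal polynomials, \emph{SIGMA} \textbf{9} (2013), 057, arXiv:1212.4766.

\bibitem{KMS} Kalnins E.G., Miller W.~Jr., Subag E., B\^ocher contractions of conformally superintegrable Laplace equations, \emph{SIGMA} \textbf{12} (2016), 038.

\bibitem{KSV1} Kress J., Sch\"obel K., Vollmer A., An algebraic geometric foundation for a classification of second-order superintegrable systems in arbitrary dimension, \emph{J. Geom. Anal.} \textbf{33} (2023).

\bibitem{KSV2} Kress J., Sch\"obel K., Vollmer A., Algebraic conditions for conformal superintegrability in arbitrary dimension, \emph{Comm. Math. Phys.} \textbf{405} (2024).

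\bibitem{MPW} Miller W.~Jr., Post S., Winternitz P., Classical and quantum superintegrability with applications, \emph{J. Phys. A} \textbf{46} (2013), 423001, arXiv:1309.2694.

\bibitem{Sad} Sadetov S.T., A proof of the Mishchenko--Fomenko conjecture, \emph{Dokl. Math.} \textbf{70} (2004).

\bibitem{Vol1} Vollmer A., Manifolds with a commutative and associative product structure that encodes superintegrable Hamiltonian systems, arXiv preprint, 2024.

\bibitem{Vol2} Vollmer A., Second-order superintegrable systems from semi-simple and nilpotent Frobenius structures, arXiv:2601.01978.

\end{thebibliography}

\end{document}
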